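\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Vol}{Vol}

\title[Convergence of the Hermitian-Yang-Mills iteration]{A Short Proof of the Convergence of the Hermitian-Yang-Mills Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao, Sun and Zhang proved that the Hermitian-Yang-Mills iteration on a stable bundle over a compact K\"ahler manifold converges to a Hermitian-Einstein metric. We give a short proof of their theorem. The map being iterated is superadditive, so adding up the iterates gives a telescoping inequality, and this yields the $C^0$ estimate. We use no energy functional, and we do not assume that a Hermitian-Einstein metric exists. The argument also applies to Higgs bundles.
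\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(X,\omega)$ is a compact connected K\"ahler manifold of dimension $n$, and $E$ is a holomorphic vector bundle of rank $r$ on $X$. For a Hermitian metric $h$ on $E$ with Chern curvature $R^h$, we write $K_h=\Lambda_\omega R^h$. Integrals are taken against $\omega^n/n!$. The \emph{degree} and the \emph{slope} of $E$ are
\[
\deg(E)=\frac1\pi\int_X\tr K_h,\qquad \mu(E)=\frac{\deg(E)}{r},
\]
and they do not depend on $h$. One calls $E$ \emph{stable} if $\mu(\mathcal F)<\mu(E)$ for all coherent subsheaves $\mathcal F$ with $0<\rk\mathcal F<r$, and one calls $h$ \emph{Hermitian-Einstein} if $K_h$ is a constant multiple of the identity $I$. By the Donaldson-Uhlenbeck-Yau theorem \cite{D1,D2,UY}, a stable bundle carries such a metric, unique up to a constant factor.

An iterative construction of this metric was made possible by the following result. If $\xi$ is a Hermitian form on $E$, then $h^{-1}\xi$ denotes the endomorphism that represents $\xi$ with respect to $h$.

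\begin{theorem}\textup{\bf (Wang-Yang-Yau \cite[Theorem 1.1]{WYY1})}\label{solve}
If $K_{\hat h}>0$ for some Hermitian metric $\hat h$ on $E$, then for each Hermitian metric $\xi$ exactly one Hermitian metric $h$ satisfies $K_h=h^{-1}\xi$.
\end{theorem}

Under this hypothesis $\deg(E)>0$. As in \cite{CSZ}, we rescale $\omega$ so that $\pi\mu(E)=\Vol(X)$, that is,
\begin{equation}\label{degree}
\int_X\tr(K_h-I)=0\qquad\text{for every metric }h.
\end{equation}
Any initial metric $h_0$ then determines a sequence $\{h_m\}$ through
\begin{equation}\label{iter}
K_{h_m}=h_m^{-1}h_{m-1},\qquad m\geq1.
\end{equation}
Our purpose is to give a simpler proof of the main theorem of \cite{CSZ}.

\begin{theorem}\textup{\bf (Cao-Sun-Zhang \cite{CSZ})}\label{main}
Let $E$ be stable, let $K_{\hat h}>0$ for some metric $\hat h$, and normalize $\omega$ by \eqref{degree}. For every $h_0$, the sequence \eqref{iter} converges in $C^\infty$ to a Hermitian metric $h_\infty$ with $K_{h_\infty}=I$.
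\end{theorem}

The difficulty lies in the $C^0$ estimate, and our idea is to apply stability to sums of iterates. Write $S(h)=hK_h$, so that $S(h_m)=h_{m-1}$, and let $u_m$ solve $S(u_m)=h_0+\dots+h_{m-1}$. The maximum principle gives $u_m\geq h_1+\dots+h_m$, hence
\begin{equation}\label{key}
S(u_m)-u_m\leq h_0-h_m.
\end{equation}
We use this inequality twice. If we drop $-h_m$, the right side no longer depends on $m$, and stability forces $u_m$ to be uniformly comparable to a constant multiple of $h_0$. If we keep $-h_m$, take the trace with respect to $u_m$ and integrate, then the left side vanishes by \eqref{degree}, and what remains is a bound for $h_m$.

Apart from standard elliptic theory, we quote two results. One is Theorem \ref{solve}, which is needed to define the sequence. The other is the regularity theorem for weakly holomorphic subbundles, with its degree formula (Theorem \ref{weak}). Both earlier proofs also depend on these two results.

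\begin{rmk}
The proof in \cite{CSZ} shows that Donaldson's functional decreases along \eqref{iter}, by means of a second, geodesically convex functional. It then invokes Donaldson's lower bound, Simpson's properness estimate \cite[Proposition 5.3]{Si} (which rests on Theorem \ref{weak}), and the uniqueness of Hermitian-Einstein metrics. Fan, Xiong, Yang and Yau \cite{FXYY} independently obtained a more general theorem, which allows Gauduchon manifolds and an arbitrary step size. In place of Donaldson's functional they use the dissipation of the Hermitian-Yang-Mills energy, a trace inequality for fractional powers, and an analysis of the indices at which $h_m$ reaches a record size. None of these ingredients is needed here.
\end{rmk}

\begin{rmk}
What is new is \eqref{key} and its use; several other steps are borrowed. Lemma \ref{comparison} with one summand is \cite[Theorem 1.2]{WYY1}, and its extension to sums reflects the classical fact that curvature decreases in a subbundle, here the diagonal of $E^{\oplus N}$. Parts (i) and (iii) of Lemma \ref{orbit} appear in both \cite{CSZ} and \cite{FXYY}, and our proof of (i) is that of \cite{FXYY}. Lemma \ref{standard} is standard. Lemma \ref{shape} is the blow-up argument of Uhlenbeck and Yau \cite{UY}, with a resolvent in place of fractional powers; see \cite{WYY2} for its use on a closely related equation. The gradient estimate adapts \cite[Section 3]{WYY2}. Summing an orbit is a familiar device from the Markov-Kakutani theorem. Trapping an orbit between multiples of a fixed point is standard in nonlinear Perron-Frobenius theory \cite{LN}, and Seyyedali \cite{Se} ends his proof for balanced metrics as we do in \S\ref{end}.
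\end{rmk}

Section \ref{sums} establishes \eqref{key} and the other facts that do not involve stability. Theorem \ref{main} is proved in Section \ref{conv}, and Section \ref{higgs} treats Higgs bundles.

\section{Sums of metrics under iteration}\label{sums}

\subsection{Notation}
Locally, let $\omega=\frac{\sqrt{-1}}2g_{i\bar j}dz_i\wedge d\bar z_j$ and $\Delta=g^{i\bar j}\pa_i\pa_{\bar j}$. Our matrices act on columns, so our $h^{-1}\xi$ is the $\xi h^{-1}$ of \cite{CSZ}. In a holomorphic frame, $R^h_{i\bar j}=-\pa_{\bar j}(h^{-1}\pa_ih)$ and $K_h=g^{i\bar j}R^h_{i\bar j}$. The Hermitian form $S(h)=h(K_h\,\cdot,\cdot)$ is therefore
\begin{equation}\label{local}
S(h)=-\Delta h+g^{i\bar j}(\pa_{\bar j}h)h^{-1}(\pa_ih).
\end{equation}
We have $S(ch)=cS(h)$ for constants $c>0$, and every local holomorphic section $s$ satisfies
\begin{equation}\label{bochner}
\Delta|s|_h^2=|\nabla^hs|_h^2-S(h)(s,s).
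\end{equation}

Put $K_m=K_{h_m}$ and $H_m=h_0^{-1}h_m$. Unless otherwise indicated, adjoints and norms refer to $h_0$. The letter $C$ denotes positive constants that depend only on $X,\omega,E,h_0$.

Let $\pa_0$ be the $(1,0)$ part of the Chern connection of $h_0$. If $H=h_0^{-1}h$, then $\nabla^h-\nabla^{h_0}$ is the $\End(E)$-valued $(1,0)$-form $A=H^{-1}\pa_0H$, and
\begin{equation}\label{change}
\pa_{\bar j}A_i=R^{h_0}_{i\bar j}-R^h_{i\bar j}.
\end{equation}
By the Leibniz rule, every smooth self-adjoint endomorphism $P$ satisfies
\begin{equation}\label{test}
g^{i\bar j}\pa_{\bar j}\tr(A_iP)=\tr\big((K_0-K_h)P\big)+\langle A,\pa_0P\rangle,
\end{equation}
where $\langle A,A'\rangle=g^{i\bar j}\tr\big(A_i(A'_j)^*\big)$. The left side has integral zero, since $\omega$ is closed.

\subsection{The comparison principle for sums}

\begin{lemma}\label{comparison}
Let $k,k_1,\dots,k_N$ be Hermitian metrics with $S(k)>0$. If $\sum_lS(k_l)\leq S(k)$, then $\sum_lk_l\leq k$.
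\end{lemma}

\begin{proof}
Let $t$ be the least constant with $\sum_lk_l\leq tk$ on $X$. Equality holds on some nonzero vector $e\in E_x$. Extend $e$ to a local holomorphic section $s$ with $\nabla^ks(x)=0$. The function $t|s|_k^2-\sum_l|s|_{k_l}^2$ has a minimum at $x$, so \eqref{bochner} gives
\begin{equation}\label{touch}
tS(k)(e,e)\leq\sum_lS(k_l)(e,e).
\end{equation}
The right side is at most $S(k)(e,e)$, which is positive. Hence $t\leq1$.
\end{proof}

Fix a constant $b$ with $h_0\leq bh_1$, and let $\mathcal H_b$ be the set of metrics $h$ with $0\leq S(h)\leq bh$. This set is invariant under constant rescaling. For $m\geq1$, use Theorem \ref{solve} to define a metric $u_m$ by
\[
S(u_m)=h_0+\dots+h_{m-1}.
\]

\begin{lemma}\label{orbit}
The following hold for all $m\geq1$.
\begin{enumerate}
\item[(i)] $h_m\in\mathcal H_b$.
\item[(ii)] $u_m\geq h_1+\dots+h_m$. Consequently $u_m\in\mathcal H_b$, and \eqref{key} holds.
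\item[(iii)] $\int_X(\log\det H_m-\log\det H_{m-1})=\int_X\tr(K_m-I-\log K_m)\geq0$.
\item[(iv)] If $K_k=I$ and $\alpha k\leq h_{m-1}\leq\beta k$ for constants $\alpha,\beta>0$, then $\alpha k\leq h_m\leq\beta k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $h_{m-1}\leq bh_m$, then $S(h_m)\leq S(bh_{m+1})$, so $h_m\leq bh_{m+1}$ by Lemma \ref{comparison}. By induction, $0<S(h_m)=h_{m-1}\leq bh_m$.

(ii) Apply Lemma \ref{comparison} to $S(u_m)=S(h_1)+\dots+S(h_m)$. It follows that $0<S(u_m)\leq b(h_1+\dots+h_m)\leq bu_m$ and that $S(u_m)+h_m\leq h_0+u_m$.

(iii) Use $\det K_m=\det H_{m-1}/\det H_m$, the normalization \eqref{degree}, and the inequality $\lambda-1-\log\lambda\geq0$ for $\lambda>0$.

(iv) The hypothesis reads $S(\alpha k)\leq S(h_m)\leq S(\beta k)$, so Lemma \ref{comparison} applies.
\end{proof}

\begin{lemma}\label{standard}
If $h\in\mathcal H_b$ and $H=h_0^{-1}h$, then
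\begin{gather}
\Delta\tr H\geq|H^{-1/2}\pa_0H|^2-C\tr H,\label{trace}\\
\sup_X\tr H\leq C\int_X\tr H,\qquad \sup_X\det H\leq C\inf_X\det H.\label{harnack}
\end{gather}
\end{lemma}

\begin{proof}
Taking $P=H$ in \eqref{test} gives \eqref{trace}, because $\tr(K_hH)=\tr(h_0^{-1}S(h))\leq b\tr H$. The mean value inequality for subsolutions \cite[Theorem 9.20]{GT} then gives the first bound in \eqref{harnack}. Taking $P=I$ shows that $\Delta\log\det H=\tr(K_0-K_h)$ is bounded. By Green's formula, so is the oscillation of $\log\det H$.
\end{proof}

\section{Convergence of the iterates}\label{conv}

\subsection{The $C^0$ estimate}\label{zero}
We recall the regularity theorem of \cite{UY}; another proof is in \cite{Po}. For the Chern-Weil formula \eqref{CW}, see also \cite[Lemma 3.2]{Si}.

\begin{theorem}\textup{\bf (Uhlenbeck-Yau \cite{UY})}\label{weak}
Let $q\in W^{1,2}(\End E)$ satisfy $q=q^*=q^2$ and $(I-q)\bar\pa q=0$ almost everywhere. Then $q$ is almost everywhere the orthogonal projection onto a saturated coherent subsheaf $\mathcal F\subset E$, and
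\begin{equation}\label{CW}
\pi\deg(\mathcal F)=\int_X\big(\tr(K_0q)-|\pa_0q|^2\big).
\end{equation}
\end{theorem}

Stability enters only through the next lemma.

\begin{lemma}\label{shape}
There are numbers $c_m>0$ such that $C^{-1}c_mh_0\leq u_m\leq Cc_mh_0$ for all $m\geq1$.
\end{lemma}

\begin{proof}
Choose $c_m$ so that $U_m=c_m^{-1}h_0^{-1}u_m$ has $\int_X\tr U_m=1$. Lemma \ref{standard} applies to the metric $u_m/c_m$. It gives $U_m\leq CI$, which is the upper bound. Integrating \eqref{trace} then shows that $\{U_m\}$ is bounded in $W^{1,2}$.

Suppose that the lower bound fails, and pass to a subsequence along which the minimum over $X$ of the least eigenvalue of $U_m$ tends to $0$. Then $c_m\to\infty$, because $u_m\geq h_1$, and $\det U_m\to0$ uniformly, by \eqref{harnack}. By Rellich's theorem we may assume that $U_m\to U$ in $L^2$. Here $U\geq0$, $\int_X\tr U=1$, and $\det U=0$ almost everywhere. We show that the orthogonal projection $q$ onto $\ker U$ destabilizes $E$.

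Set
\[
\eps_m=\|U_m-U\|_{L^2}^{1/2}+c_m^{-1/2},\qquad Q_m=\eps_m(U_m+\eps_mI)^{-1}.
\]
Then $\eps_m\to0$, $c_m\eps_m\to\infty$ and $0<Q_m<I$. The resolvent identity gives
\[
\|Q_m-\eps_m(U+\eps_mI)^{-1}\|_{L^2}\leq\eps_m^{-1}\|U_m-U\|_{L^2}\to0,
\]
while $\eps_m(U+\eps_mI)^{-1}\to q$ pointwise. So we may assume that $Q_m\to q$ almost everywhere.

Put $A=U_m^{-1}\pa_0U_m$ and $B_m=(I-Q_m)^{1/2}AQ_m^{1/2}$. Since $I-Q_m=(U_m+\eps_mI)^{-1}U_m$, differentiating the definition of $Q_m$ gives
\begin{equation}\label{dQ}
-\pa_0Q_m=(I-Q_m)AQ_m=(I-Q_m)^{1/2}B_mQ_m^{1/2}.
\end{equation}
In particular $\langle A,\pa_0(I-Q_m)\rangle=|B_m|^2$. Next, \eqref{key} shows that the self-adjoint endomorphism $U_m(K_{u_m}-I)=c_m^{-1}h_0^{-1}(S(u_m)-u_m)$ is at most $c_m^{-1}I$. Hence
\[
\tr\big((K_{u_m}-I)(I-Q_m)\big)=\tr\big(U_m(K_{u_m}-I)(U_m+\eps_mI)^{-1}\big)\leq\frac r{c_m\eps_m}.
\]
Integrating \eqref{test} with $h=u_m/c_m$ and $P=I-Q_m$, and using \eqref{degree}, we obtain
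\begin{equation}\label{energy}
\begin{split}
\int_X|B_m|^2&=\int_X\tr\big((K_{u_m}-K_0)(I-Q_m)\big)\\
&\leq\int_X\tr\big((K_0-I)Q_m\big)+\frac{r\Vol(X)}{c_m\eps_m}.
\end{split}
\end{equation}

Thus a subsequence of $\{B_m\}$ has a weak limit $B$ in $L^2$. The two square roots in \eqref{dQ} converge boundedly almost everywhere to $I-q$ and $q$. Therefore
\begin{equation}\label{dq}
\pa_0q=-(I-q)Bq
\end{equation}
as distributions. Taking adjoints gives $\bar\pa q=-qB^*(I-q)$, so $q\in W^{1,2}$ and $(I-q)\bar\pa q=0$. Let $\mathcal F$ be the subsheaf given by Theorem \ref{weak}. We have $0<\rk\mathcal F<r$, since $\det U=0$ and $U\not\equiv0$. By \eqref{dq}, \eqref{energy} and weak lower semicontinuity,
\[
\int_X|\pa_0q|^2\leq\int_X|B|^2\leq\int_X\tr\big((K_0-I)q\big).
\]
By \eqref{CW}, this says that $\pi\deg(\mathcal F)\geq\rk(\mathcal F)\Vol(X)$. Hence $\mu(\mathcal F)\geq\mu(E)$, contrary to stability.
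\end{proof}

\begin{theorem}\label{C0}
We have $C^{-1}h_0\leq h_m\leq Ch_0$ for all $m$.
\end{theorem}

\begin{proof}
Take the trace of \eqref{key} with respect to $u_m$ and integrate. By \eqref{degree},
\[
\int_X\tr(u_m^{-1}h_m)\leq\int_X\tr(u_m^{-1}h_0).
\]
Apply Lemma \ref{shape} on both sides. The factor $c_m$ cancels, leaving $\int_X\tr H_m\leq C$. Hence $H_m\leq CI$ by \eqref{harnack}. Lemma \ref{orbit}(iii) gives $\int_X\log\det H_m\geq0$, so $\det H_m\geq C^{-1}$, again by \eqref{harnack}. These two bounds give the lower bound for $H_m$.
\end{proof}

\subsection{The higher order estimates}

\begin{theorem}\label{Ck}
The sequence $\{h_m\}$ is bounded in $C^\ell$ for every $\ell$.
\end{theorem}

\begin{proof}
Let $A_m=H_m^{-1}\pa_0H_m$, $f_m=|A_m|^2_{h_m}$ and $M_m=\max_Xf_m$. By Theorem \ref{C0}, the norms defined by the various $h_m$ are uniformly equivalent. Fix $m\geq1$, and let $\nabla$ be the connection induced by $\omega$ and $h_m$. By \eqref{change} and the Bianchi identity,
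\[
g^{k\bar j}\nabla_k\nabla_{\bar j}A_{m,i}=g^{k\bar j}\nabla_kR^{h_0}_{i\bar j}-\nabla_iK_m.
\]
The first term on the right is $O(1+|A_m|)$. For the second, $K_m=h_m^{-1}h_{m-1}$ gives $\nabla_iK_m=K_m(A_{m-1,i}-A_{m,i})$. Exchanging $\nabla_k$ and $\nabla_{\bar j}$ on the left changes it by $O(|A_m|)$, because the commutator involves only $K_m$ and the Ricci curvature of $\omega$. Expanding $\Delta f_m$ and dropping the term $|\nabla A_m|_{h_m}^2$, we obtain the first of the inequalities
\[
\Delta f_m\geq-C_1(1+f_m+M_{m-1}),\qquad \Delta\tr H_m\geq C_1^{-1}f_m-C_1,
\]
with $C_1$ independent of $m$. The second follows from \eqref{trace}. At a maximum point of $f_m+3C_1^2\tr H_m$, they give $f_m\leq\frac12M_{m-1}+C$. Since $\tr H_m$ is bounded, $M_m\leq\frac12M_{m-1}+C$, and so $\{M_m\}$ is bounded.

By \eqref{local}, in a holomorphic frame the iteration reads
\begin{equation}\label{pde}
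\Delta h_m=g^{i\bar j}(\pa_{\bar j}h_m)h_m^{-1}(\pa_ih_m)-h_{m-1}.
\end{equation}
The right side is now uniformly bounded, so the interior $W^{2,p}$ estimates bound $\{h_m\}$ in $C^{1,\alpha}$ for $0<\alpha<1$. If $\{h_m\}$ is bounded in $C^{\ell,\alpha}$, then the right side is bounded in $C^{\ell-1,\alpha}$, and the Schauder estimates bound $\{h_m\}$ in $C^{\ell+1,\alpha}$.
\end{proof}

\subsection{The convergence}\label{end}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{C0} and \ref{Ck}, a subsequence $\{h_{m_j}\}$ converges smoothly to a metric $h_\infty$, and the eigenvalues of $K_m=h_m^{-1}h_{m-1}$ stay in a compact subset of $(0,\infty)$. The sequence $\int_X\log\det H_m$ is bounded and nondecreasing, so its increments tend to zero. By Lemma \ref{orbit}(iii),
\[
\int_X\tr\big(K_{h_\infty}-I-\log K_{h_\infty}\big)=0.
\]
As $\lambda-1-\log\lambda>0$ for $\lambda\neq1$, this forces $K_{h_\infty}=I$.

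Given $\delta>0$, the inequality $e^{-\delta}h_\infty\leq h_m\leq e^\delta h_\infty$ holds for some $m=m_j$. By Lemma \ref{orbit}(iv), it holds for all larger $m$. Thus the whole sequence converges uniformly to $h_\infty$, and by Theorem \ref{Ck} it converges in $C^\infty$.
\end{proof}

\begin{rmk}
If $E$ is already known to carry a Hermitian-Einstein metric, then Theorem \ref{C0} is immediate from Lemma \ref{orbit}(iv). A reader who grants the Donaldson-Uhlenbeck-Yau theorem can therefore omit the rest of \S\ref{zero}. For the same reason, Theorem \ref{main} extends to polystable bundles.
\end{rmk}

\section{The case of Higgs bundles}\label{higgs}

Let $\Phi=\Phi_i\,dz_i$ be a holomorphic $\End(E)$-valued $1$-form with $\Phi\wedge\Phi=0$. Following \cite{Si}, the pair $(E,\Phi)$ is \emph{stable} if $\mu(\mathcal F)<\mu(E)$ for all $\Phi$-invariant coherent subsheaves with $0<\rk\mathcal F<r$. Put
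\[
K_h^\Phi=K_h+g^{i\bar j}[\Phi_i,\Phi_j^{*,h}],\qquad S^\Phi(h)=hK_h^\Phi,
\]
where $\Phi_j^{*,h}$ is the adjoint with respect to $h$. Fan, Wang, Yang and Yau \cite{FWYY} proved that Theorem \ref{solve} holds with $K^\Phi$ in place of $K$. Our argument then gives the Higgs version of Theorem \ref{main}, which is also due to \cite{CSZ}.

\begin{theorem}
Let $(E,\Phi)$ be stable, let $K^\Phi_{\hat h}>0$ for some metric $\hat h$, and normalize $\omega$ by \eqref{degree}. For every $h_0$, the sequence defined by $S^\Phi(h_m)=h_{m-1}$ converges in $C^\infty$ to a metric $h_\infty$ with $K^\Phi_{h_\infty}=I$.
\end{theorem}

\begin{proof}
We repeat the proof with $K^\Phi$ and $S^\Phi$, allowing constants to depend on $\Phi$. Since $\tr K_h^\Phi=\tr K_h$, the identity \eqref{degree} persists. Four steps need checking, and we compute at a point where $g_{i\bar j}=\delta_{ij}$.

\emph{The comparison principle.} We have
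\[
S^\Phi(h)(e,e)=S(h)(e,e)+\sum_i\big(|\Phi_i^{*,h}e|_h^2-|\Phi_ie|_h^2\big).
\]
In the proof of Lemma \ref{comparison}, the form $tk-\sum_lk_l$ is nonnegative and has $e$ in its kernel. Hence $\sum_l|\Phi_ie|_{k_l}^2\leq t|\Phi_ie|_k^2$ and, with $w=\Phi_i^{*,k}e$,
\begin{align*}
\sum_l|\Phi_i^{*,k_l}e|_{k_l}^2&\geq\sum_l\big(2\operatorname{Re}k_l(\Phi_iw,e)-|w|_{k_l}^2\big)\\
&\geq2t\operatorname{Re}k(\Phi_iw,e)-t|w|_k^2=t|w|_k^2.
\end{align*}
So \eqref{touch} holds for $S^\Phi$, and Lemmas \ref{comparison} and \ref{orbit} follow.

\emph{The identity \eqref{test}.} Let $D=\pa_0+[\Phi^*,\cdot\,]$, and put $a_i=\Phi_i^{*,h}-\Phi_i^*=H^{-1}[\Phi_i^*,H]$. Since $\tr([\Phi_i,a_i]P)=\tr(a_i[\Phi_i^*,P]^*)$, the right side of \eqref{test} equals
\[
\tr\big((K_{h_0}^\Phi-K_h^\Phi)P\big)+\langle H^{-1}DH,DP\rangle.
\]
Lemma \ref{standard} follows as before.

\emph{The subsheaf.} The operator $D$ is a derivation, so \eqref{dQ}--\eqref{dq} hold with $D$ and $K^\Phi$ in place of $\pa_0$ and $K$. The $(1,0)$ part of $Dq=-(I-q)Bq$ produces $\mathcal F$ as before. The $(0,1)$ part gives $q\Phi^*(I-q)=0$, so $\mathcal F$ is $\Phi$-invariant. Invariance gives $\tr((K_{h_0}^\Phi-K_0)q)=|[\Phi^*,q]|^2$. Thus \eqref{CW} also holds with $D$ and $K^\Phi$, and we obtain Lemma \ref{shape} and Theorem \ref{C0}.

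\emph{The higher order estimates.} The endomorphism
\[
K_{h_m}=h_m^{-1}h_{m-1}-g^{i\bar j}[\Phi_i,H_m^{-1}\Phi_j^*H_m]
\]
is bounded, and its derivative is $O(1+|A_m|+|A_{m-1}|)$. The gradient estimate needs nothing more. Equation \eqref{pde} gains only a term that depends smoothly on the point and on the value of $h_m$, so Theorem \ref{Ck} holds.

The argument of \S\ref{end} now applies without change.
\end{proof}

\end{document}
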